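\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Psi}{\overline{\Phi}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\mathsf{Var}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathcal{S}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varepsilon}
\newcommand{\vpi}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}[1]{\,\mathbf{I}\{#1\}}
\newcommand{\sym}{\mathrm{sym}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\begin{abstract}
Pinelis used a representation of zero-mean distributions as mixtures of two-point ones to define a self-normalized sum that needs no symmetry condition. He showed that its tail is at most $5.699\ldots$ times the standard normal tail. We find the best constant in this inequality. It equals $3.772\ldots$ and is attained by two asymmetric Bernoulli observations. We also show that the largest possible ratio of the two tails at a point $x$ is $1+(9+o(1))/x^2$ as $x\to\infty$. For symmetric observations it is $1+(3+o(1))/x^2$, whereas the known estimate was $1+O(1/x)$.
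\end{abstract}

\title[Exact bounds for the $t$-test without symmetry]{Exact Gaussian tail bounds for Student's \MakeLowercase{$t$}-test without symmetry conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Efron \cite{efron} studied Student's statistic by way of the self-normalized sum
\[
S_0:=\frac{X_1+\dots+X_n}{\sqrt{X_1^2+\dots+X_n^2}},
\]
of which it is an increasing function; here and below $\frac00:=0$. If the random variables (r.v.'s) $X_i$ are independent and symmetric, then conditioning on their absolute values turns $S_0$ into a normalized Rademacher sum.

Let $Z\sim N(0,1)$, with density $\vpi$ and tail $\Psi(x):=\P(Z\ge x)$. Building on the work of Eaton \cite{eaton1,eaton2}, Pinelis (1994) \cite{pin94} proved in the symmetric case that
\begin{equation}\label{eq:sym}
\P(S_0\ge x)\le c\,\Psi(x)\quad\forall x\in\R
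\end{equation}
with $c=2e^3/9=4.46\ldots$. Bobkov, G\"otze and Houdr\'e (2001) \cite{BGH} found a proof by induction on $n$, with a larger constant. After improvements by Bentkus \cite{bent} and Pinelis \cite{toward}, the best constant in \eqref{eq:sym} was shown by Bentkus and Dzindzalieta (2015) \cite{BD} to be $1/(4\Psi(\sqrt2))=3.178\ldots$. For large $x$ the factor can be taken close to $1$: confirming a conjecture of Efron, Pinelis (2012) \cite{pin12} obtained
\begin{equation}\label{eq:pin12}
\P(S_0\ge x)\le\Big(1+\frac{14.10\ldots}{x}\Big)\Psi(x)\quad\forall x>0.
\end{equation}

A way to dispense with symmetry was proposed by Pinelis (2006) \cite{source} and developed in \cite{pin09}. To a zero-mean r.v.\ $X$ he attaches a r.v.\ $W\ge0$ such that, given $W$, the law of $X$ is a zero-mean law on two points at distance $W$ from each other. For independent zero-mean $X_i$'s, the role of $S_0$ then passes to
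\begin{equation}\label{eq:SW}
S_W:=\frac{X_1+\dots+X_n}{\frac12\sqrt{W_1^2+\dots+W_n^2}},
\end{equation}
which equals $S_0$ under symmetry. The resulting test rests on the inequality
\begin{equation}\label{eq:old}
\P(S_W\ge x)\le c_{5,0}\,\Psi(x),\qquad c_{5,0}=5!\,(e/5)^5=5.699\ldots;
\end{equation}
see \cite[Theorem~2.3 and Corollary~2.4]{source}. The constant comes from a comparison of fifth moments \cite{normal}; an earlier inequality of the same kind, due to Bentkus \cite{bent}, had a constant above $400$. As far as we know, \eqref{eq:old} has not been improved, and no analogue of \eqref{eq:pin12} has been available for $S_W$.

Below we find the best constant in \eqref{eq:old}. We also show that the factor tends to $1$ as $x\to\infty$, and we find the exact first correction term. That term is of order $1/x^2$, so the order of the correction in \eqref{eq:pin12} is improved as well.

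The proof in \cite{BD} relies on Chebyshev-type inequalities for symmetric r.v.'s, and we take a different route. Consider a sum of two-point r.v.'s and a threshold that together maximize the ratio of the tails. Differentiating in the probabilities of the two points shows that the influence of each summand on the tail event is proportional to its weight. If the ratio exceeded $3.772\ldots$, then the moment comparison of \cite{normal} would leave little room for the sum to overshoot the threshold. These two facts force every summand to take its larger value on the tail event, and that case can be solved explicitly.

Several of the tools are borrowed. Conditioning on one summand and using induction is the method of \cite{BGH}; Lemma~\ref{lem:step}(i) is an asymmetric version of their key inequality. Influences arise as derivatives as in the Margulis--Russo formula, and the covariance identities in the proof of Lemma~\ref{lem:top} are of the kind used in Stein's method. For large $x$ we follow \cite{pin12} in treating large weights by induction and small weights by exponential tilting (cf.\ also \cite{BD}), but we replace the Berry--Esseen bound used there by an extremal function of Graham and Vaaler \cite{GV}.

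\section{Results}\label{sec:results}

We first recall the construction from \cite{source}. For a zero-mean r.v.\ $X$, put $G(x):=\E X\ii{0<X\le x}$ if $x\ge0$ and $G(x):=\E|X|\ii{x\le X<0}$ if $x\le0$. For $u\in[0,1]$ let $h(x,u):=G(x)-(1-u)|x|\,\P(X=x)$. The \emph{reciprocating function} of $X$ is
\[
\mathsf r(x,u):=
\begin{cases}
\sup\{y\in[-\infty,0]\colon G(y)\ge h(x,u)\}&\text{if }x\ge0,\\
\inf\{y\in[0,\infty]\colon G(y)\ge h(x,u)\}&\text{if }x\le0.
\end{cases}
\]
Let $X_1,\dots,X_n$ be independent zero-mean r.v.'s with reciprocating functions $\mathsf r_i$. Let $U_1,\dots,U_n$ be uniform on $[0,1]$, independent of one another and of the $X_i$'s. Define $S_W$ by \eqref{eq:SW} with $W_i:=|X_i-\mathsf r_i(X_i,U_i)|$.

Introduce the constant
\begin{equation}\label{eq:c*}
c_*:=\max_{0\le p\le1}\frac{p^2}{\Psi\big(\sqrt8\,(1-p)\big)}=3.772\ldots.
\end{equation}
The maximum is attained at $p_*:=1-x_*/\sqrt8=0.300\ldots$, where $x_*=1.979\ldots$ is the only positive root of the equation $x+2\Psi(x)/\vpi(x)=\sqrt8$.

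\begin{theorem}\label{th:const}
For all $n$ and all independent zero-mean r.v.'s $X_1,\dots,X_n$,
\begin{equation}\label{eq:main}
\P(S_W\ge x)\le c_*\,\Psi(x)\quad\forall x\in\R.
\end{equation}
Equality holds if $n=2$, $x=x_*$, and $X_1,X_2$ are centered Bernoulli r.v.'s with parameter $p_*$.
\end{theorem}

Thus, dropping symmetry raises the best constant only from $3.178\ldots$ to $3.772\ldots$. For instance, at the one-sided level $0.05$ inequality \eqref{eq:main} gives the critical value $2.22$, while \eqref{eq:old} gives $2.38$.

Let $Q(x)$ be the supremum of $\P(S_W\ge x)$ over all $n$ and all independent zero-mean $X_1,\dots,X_n$. Let $Q_\sym(x)$ be the same supremum over symmetric $X_i$'s. For $x>0$ the latter is the supremum of the tails of normalized Rademacher sums.

\begin{theorem}\label{th:asymp}
As $x\to\infty$,
\[
Q(x)=\Big(1+\frac{9+o(1)}{x^2}\Big)\Psi(x)
\quad\text{and}\quad
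Q_\sym(x)=\Big(1+\frac{3+o(1)}{x^2}\Big)\Psi(x).
\]
\end{theorem}

\begin{corollary}\label{cor:quant}
Let $x_\al:=\inf\{x\colon Q(x)\le\al\}$ be the distribution-free critical value for $S_W$, and let $\Psi(z_\al)=\al$. Then
\[
x_\al=z_\al+\frac{9+o(1)}{z_\al^3}\quad\text{as }\al\downarrow0.
\]
For $Q_\sym$ the same holds with $3$ in place of $9$.
\end{corollary}

Indeed, $\Psi(z+t/z^3)/\Psi(z)=1-(t+o(1))/z^2$ for each fixed $t$ as $z\to\infty$.

\begin{corollary}\label{cor:hoeff}
Let $X_1,\dots,X_n$ be independent zero-mean r.v.'s, with $X_i$ taking its values in an interval of length $2s_i$, where $s_1^2+\dots+s_n^2=1$. Then
\[
\P(X_1+\dots+X_n\ge x)\le Q(x)\le c_*\Psi(x)\quad\forall x>0,
\]
and the constant $c_*$ is the best possible.
\end{corollary}

This follows because here $W_i\le2s_i$ almost surely, with equality for the suitably scaled extremal r.v.'s of Theorem~\ref{th:const}. So $c_*$ is also the exact constant in the Gaussian form of Hoeffding's inequality \cite{hoeff}.

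\begin{remark*}
The bound of \cite{normal} with the constant $c_{5,0}$ also covers supermartingales, whereas our proofs use independence. Also, Theorem~\ref{th:asymp} has no explicit remainder, so it does not replace \eqref{eq:pin12} at a given $x$.
\end{remark*}

\section{Proofs}\label{sec:proofs}

Subsection~\ref{subsec:lemmata} sets up the notation and lists the lemmas. The theorems are deduced from them in Subsection~\ref{subsec:th}, and the lemmas are proved in Subsection~\ref{subsec:lem}.

\subsection{Statements of lemmata}\label{subsec:lemmata}

Let $\Sn_n$ be the class of all sums
\[
S=\sum_{i=1}^na_i\xi_i,\qquad \xi_i:=2(B_i-p_i),\qquad a_i\ge0,\qquad\sum_{i=1}^n a_i^2=1,
\]
where the $B_i$'s are independent Bernoulli r.v.'s with parameters $p_i\in[0,1]$. Write $q_i:=1-p_i$, $d_i:=q_i-p_i$ and $b_i:=\sqrt{1-a_i^2}$. Call $S$ \emph{symmetric} if all the $p_i$'s equal $\frac12$.

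We use three known results.
\begin{itemize}
\item[(A)] \cite[Theorem~2.1 and the proof of Theorem~2.3]{source}; see also \cite{pin09}. Given $W_1,\dots,W_n$, the $X_i$'s are independent, and $X_i$ has a zero-mean law on two points at distance $W_i$ (so that $X_i=0$ if $W_i=0$).
\item[(B)] \cite[Theorem~2.1]{normal}. One has $\E(S-t)_+^5\le\E(Z-t)_+^5$ for all $S\in\Sn_n$ and $t\in\R$.
\item[(C)] \cite{GV}. For each $\la>0$ there is an entire function $M_\la$ of exponential type at most $2\pi$ such that $M_\la(v)\ge e^{-\la v}\ii{v\ge0}$ for all $v\in\R$ and $\int_\R M_\la=1/(1-e^{-\la})$.
\end{itemize}

By (A), the law of $S_W$ is a mixture of laws of sums in $\Sn_n$ and the point mass at $0$. Conversely, if $X_i=a_i\xi_i$, then $W_i\le2a_i$, with equality when $0<p_i<1$. Hence
\begin{equation}\label{eq:reduction}
Q(x)=\sup_n\,\sup_{S\in\Sn_n}\P(S\ge x)\quad\forall x>0,
\end{equation}
and likewise for $Q_\sym$ and symmetric sums.

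Let $R(x):=\Psi(x)/\vpi(x)=\int_0^\infty e^{-xs-s^2/2}\dd s$ be the Mills ratio. It is decreasing and convex on $\R$, and both $xR(x)$ and $x+R(x)$ increase on $(0,\infty)$. Since $\Psi$ is log-concave,
\begin{equation}\label{eq:logconc}
\Psi\big(x+yR(x)\big)\le e^{-y}\,\Psi(x)\quad\forall x,y\in\R.
\end{equation}
We shall refer to the following rounded values:
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
x&\Psi(x)&\vpi(x)&R(x)&xR(x)\\ \hline
1.48&0.0694366&0.1334353&0.52038&0.77016\\
2.35&0.0093867&0.0252182&0.37222&0.87471\\
2.55&0.0053861&0.0154493&0.34863&0.88901
\end{array}
\end{equation}
The only numerical fact about $c_*$ that we need is $c_*>3.77$, which is seen by taking $p=0.3$ in \eqref{eq:c*}.

Put $F(y):=(1+y/5)_+^5$. For $y\ge0$ one has $F(y)=1+g(y)$, where
\[
g(y):=y\,k(y),\qquad k(y):=1+0.4y+0.08y^2+0.008y^3+0.00032y^4.
\]

\begin{lemma}\label{lem:moment}
If $S\in\Sn_n$ and $x\le2.55$, then $\E F\big((S-x)/R(x)\big)\le4.63\,\Psi(x)$.
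\end{lemma}

\begin{lemma}\label{lem:step}
Let $\xi=2(B-p)$, where $B$ is Bernoulli with parameter $p\in(0,1)$, and let $d:=1-2p$. For $a\in[0,1)$ put
\[
f(a):=\E\,\Psi\Big(\frac{x-a\xi}{\sqrt{1-a^2}}\Big).
\]
\begin{description}
\item[(i)] If $x\ge2.55$, then $f$ is nonincreasing, so that $f(a)\le\Psi(x)$.
\item[(ii)] There are absolute constants $\gamma>0$ and $x_0$ such that, for $x\ge x_0$ and $u:=ax$,
\[
\frac{f(a)}{\Psi(x)}\le
\begin{cases}
1-\gamma u^2(u^2+d^2)&\text{if }u\le1,\\
1-\gamma&\text{if }u\ge1.
\end{cases}
\]
\end{description}
\end{lemma}

Let $c_n$ be the supremum of $\P(S\ge x)/\Psi(x)$ over $S\in\Sn_n$ and $x\in\R$. \emph{In Lemmas~\ref{lem:stat}--\ref{lem:cube} we assume, aiming at a contradiction, that $c_n>c_*$ for some $n$.} Take the least such $n$ and write $c:=c_n$.

The ratio is at most $2$ for $x\le0$, vanishes for $x>2\sqrt n$, and is upper semicontinuous in $x$, the $a_i$'s and the $p_i$'s jointly. So the supremum is attained at some $S\in\Sn_n$ and $x>0$, which we fix. All the products $a_ip_iq_i$ are positive. Indeed, otherwise $S=0$ or $S=bS'$ with $0<b\le1$ and $S'\in\Sn_{n-1}$, and the ratio would be at most $c_*$. Put
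\begin{gather*}
A:=\{S\ge x\},\qquad\al:=\P(A)=c\,\Psi(x),\qquad R:=R(x),\qquad w:=xR,\\
Y:=(S-x)/R,\qquad\eta_i:=2a_i/R,\qquad\rho_i:=p_i\eta_i.
\end{gather*}
Let $Y_i^0$ and $Y_i^1=Y_i^0+\eta_i$ be the r.v.'s obtained from $Y$ by replacing $B_i$ with $0$ and with $1$.

\begin{lemma}\label{lem:stat}
For every $i$,
\begin{equation}\label{eq:stat}
\P(Y_i^0<0\le Y_i^1)=\al\eta_i\quad\text{and}\quad\P(Y_i^0\ge0)=\al(1-\rho_i).
\end{equation}
Moreover, $n\ge2$ and $1.48<x<2.55$, so that
\begin{equation}\label{eq:range}
0.77<w<0.8891,\qquad R^2<0.271,\qquad\sum_i\eta_i^2=4/R^2<33.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:p}
For every $i$ one has $p_i\le\frac9{16}$ and $p_i^2\ge0.1925\,(1-\rho_i)$.
\end{lemma}

Since $4.63/3.77<1.23$, Lemmas~\ref{lem:moment} and \ref{lem:stat} yield
\begin{equation}\label{eq:Gamma}
\Gamma:=\frac{\E F(Y)}\al-1=\E\big(g(Y)\,|\,A\big)+\frac{\E F(Y)\ii{Y<0}}\al<0.23.
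\end{equation}

\begin{lemma}\label{lem:dich}
Every index belongs to one of the sets
\[
I:=\{i\colon\rho_i>0.92\}\quad\text{and}\quad J:=\{j\colon\rho_j<0.16\}.
\]
Moreover, $\E F(Y)\ii{Y<0}\ge0.58\,\rho_j\al$ for each $j\in J$.
\end{lemma}

\begin{lemma}\label{lem:top}
The set $J$ is empty, and $A=\{B_1=\dots=B_n=1\}$.
\end{lemma}

\begin{lemma}\label{lem:cube}
If $A=\{B_1=\dots=B_n=1\}$, then $c\le c_*$.
\end{lemma}

The remaining lemmas serve Theorem~\ref{th:asymp}. Let $\kappa:=9$ when all sums are allowed, and $\kappa:=3$ when only symmetric ones are. Fix $C_1>0$ and consider sums $S\in\Sn_n$, with any $n$, such that
\begin{equation}\label{eq:small}
u_i:=a_ix\le\theta\quad\text{and}\quad|d_i|\le\theta\quad\forall i,\qquad\text{where }\theta\le C_1/x.
\end{equation}
Put $t_i:=\artanh d_i$, $L:=(\sum_ia_i^4)^{1/2}$ and $V:=S-x$. Let $\tilde\P$ be the probability measure with density $e^{xS}/\E e^{xS}$, and let $\tilde\E$ be the corresponding expectation. In the next two lemmas $x\to\infty$, and the estimates are uniform over $S$ and $\theta$ satisfying \eqref{eq:small}.

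\begin{lemma}\label{lem:tilt}
One has
\begin{gather}
\frac{\P(S\ge x)}{\Psi(x)}=e^{-\Lambda}\,\frac{\tilde\E e^{-xV}\ii{V\ge0}}{\vpi(0)R(x)},\quad\text{where}\label{eq:tilt}\\
\Lambda=(1+o(1))\sum_i\Big(\frac{u_i^4}{36}+\frac{u_i^2}2\Big(t_i-\frac{u_i}3\Big)^2\Big).\label{eq:Lambda}
\end{gather}
Also, for each fixed $\vp\in(0,1)$,
\begin{equation}\label{eq:cf}
\int_{|s|\le(1-\vp)\pi/L}\big|\tilde\E e^{\mathrm isV}-e^{-s^2/2}\big|\dd s=O(x\theta^2).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:upper}
For each fixed $C'>\kappa$,
\[
\P(S\ge x)\le\big(1+C'/x^2+O(x\theta^2)\big)\Psi(x).
\]
\end{lemma}

\begin{lemma}\label{lem:lower}
One can choose $n$ and $S\in\Sn_n$ depending on $x$, with $S$ symmetric if $\kappa=3$, so that $\P(S\ge x)\ge\big(1+(\kappa+o(1))/x^2\big)\Psi(x)$ as $x\to\infty$.
\end{lemma}

\subsection{Proofs of the theorems}\label{subsec:th}

\begin{proof}[Proof of Theorem~\ref{th:const}]
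By Lemmas~\ref{lem:top} and \ref{lem:cube}, the assumption $c_n>c_*$ is contradictory. So $c_n\le c_*$ for all $n$, and \eqref{eq:reduction} gives \eqref{eq:main} for $x>0$. For $x\le0$ the right-hand side of \eqref{eq:main} exceeds $1$.

If $n=2$ and $X_i=B_i-p_*$, then $W_1=W_2=1$ and $S_W=\sqrt2\,(B_1+B_2-2p_*)$. Hence $\P(S_W\ge x_*)=p_*^2=c_*\Psi(x_*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:asymp}]
The lower bounds follow from \eqref{eq:reduction} and Lemma~\ref{lem:lower}. For the upper bounds, fix $C>C'>\kappa$; if $\kappa=3$, all sums below are symmetric. For a large $x_1$, put
\[
\omega(x):=1+\frac C{x^2}+\frac{3x_1^3}{x^3}\quad\text{for }x\ge1,\qquad\omega(x):=\omega(1)\quad\text{for }x<1.
\]
It suffices to show that, if $x_1$ is large enough, then $\P(S\ge x)\le\omega(x)\Psi(x)$ for all $n$, $S\in\Sn_n$ and $x$. The constants implied in $O(\cdot)$ below do not depend on $x_1$.

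Take a counterexample $(S,x)$ with the least $n$. Since $\omega>4>c_n$ on $(-\infty,x_1]$, we have $x>x_1$. So $n\ge2$, and all the $a_ip_iq_i$ are positive by the minimality of $n$. Fix $i$, drop it from the notation, and put $x':=(x-a\xi)/b$ and $u:=ax$. Conditioning on $\xi$ and using minimality again, we get
\begin{equation}\label{eq:fail}
\omega(x)\Psi(x)<\P(S\ge x)\le\E\,\omega(x')\Psi(x').
\end{equation}
As $x'\ge x-2$, we have $\omega(x')\le(1+O(1/x))\,\omega(x)$. Therefore \eqref{eq:fail} and Lemma~\ref{lem:step}(ii) rule out $u\ge1$ when $x_1$ is large.

So $u<1$. Then $x'-x=-a\xi+O(a^2x)=O(a)$ and $\Psi(x')=(1+O(ax))\Psi(x)$. Since $\E\xi=0$, it follows that $\E(x'-x)\Psi(x')=O(a^2x)\Psi(x)$. On $[x-1,x+1]$ we have $\omega'=O((\omega(x)-1)/x)$ and $\omega''=O((\omega(x)-1)/x^2)$. By Taylor's formula,
\[
\E\,\omega(x')\Psi(x')=\omega(x)f(a)+O\big(a^2(\omega(x)-1)\big)\Psi(x).
\]
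Put $\delta:=1-1/\omega(x)\in(0,1)$. Now \eqref{eq:fail} and Lemma~\ref{lem:step}(ii) give $u^2(u^2+d^2)=O(a^2\delta)$, that is, $u^2+d^2=O(\delta/x^2)$.

This holds for every $i$. Hence \eqref{eq:small} is satisfied with $\theta=C_1\sqrt\delta/x$, where $C_1$ does not depend on $x_1$. By Lemma~\ref{lem:upper},
\[
\omega(x)-1<\frac{C'}{x^2}+O\Big(\frac\delta x\Big)\le\big(\omega(x)-1\big)\Big(\frac{C'}C+O\Big(\frac1x\Big)\Big),
\]
which is impossible if $x_1$ is large enough.
\end{proof}

\subsection{Proofs of the lemmata}\label{subsec:lem}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
By (B), the expectation is at most $K(x)\Psi(x)$, where
\[
K(x):=\frac{\E F\big((Z-x)/R(x)\big)}{\Psi(x)}=\int_\R F'(y)\,\frac{\Psi(x+yR(x))}{\Psi(x)}\dd y.
\]
The convexity of $R$ gives $R(x+yR(x))\ge R(x)(1+yR'(x))$. Hence
\[
\frac\partial{\partial x}\ln\frac{\Psi(x+yR(x))}{\Psi(x)}=\frac1{R(x)}-\frac{1+yR'(x)}{R(x+yR(x))}\ge0,
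\]
and $K$ is nondecreasing. For $t=2.55-5R(2.55)=0.80683\ldots$ one has
\[
\E(Z-t)_+^5=(8+9t^2+t^4)\vpi(t)-t(15+10t^2+t^4)\Psi(t)=0.4006\ldots.
\]
Dividing by $(5R(2.55))^5\,\Psi(2.55)>0.0866$, we get $K(2.55)<4.63$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Put $b:=\sqrt{1-a^2}$, $x':=(x-a\xi)/b$, $t:=\artanh d$ and $y:=ax-d$. The r.v.\ $\xi$ takes the values $d+1$ and $d-1$, with odds $e^{-2t}$. The ratio of the corresponding values of $\vpi(x')$ is $e^{2\la}$, where $\la:=a(x-ad)/b^2=d+y/b^2$. Therefore
\begin{equation}\label{eq:f'}
f'(a)=b^{-3}\,\E(\xi-ax)\vpi(x')=b^{-3}\big(\tanh(\la-t)-y\big)\,\E\vpi(x').
\end{equation}

{\bf(i)} Let $a>0$, so that $y>-1$. If $y\ge1$, then $f'(a)<0$. If $|y|<1$, we need $\la\le\artanh y+\artanh d$, that is,
\[
\sum_{j\ge1}y\,a^{2j}\le\sum_{j\ge1}\frac{y^{2j+1}+d^{2j+1}}{2j+1}.
\]
We compare the two series termwise. Write $y=s(1+r)$ and $d=s(1-r)$, where $s:=ax/2>0$ and $r\in\R$. With $N_j:=(2j+1)(4/x^2)^j$, the $j$th inequality reads
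\[
N_j(1+r)\le(1+r)^{2j+1}+(1-r)^{2j+1}.
\]
The right-hand side is at least $2+2j(2j+1)r^2$. So it is enough to have $N_j^2\le8j(2j+1)(2-N_j)$. This is true for $x\ge2.55$, because then $N_1<1.85$ and $N_j\le N_2<1.9$ for $j\ge2$.

{\bf(ii)} Let $0<u\le1$. Since $\tanh$ is $1$-Lipschitz and $\tanh'=1-\tanh^2$,
\[
\tanh(\la-t)-y\le|\la-u|-\int_0^u\tanh^2(s-t)\dd s.
\]
For $x\ge2$ we have $|\la-u|=a^2|u-d|/b^2\le3u(u^2+d^2)/x^2$. On a subset of $[0,u]$ of measure at least $u/2$ we have $|s-t|\ge u/4$, and there $|d|\le|t|\le5|s-t|$. So the integral is at least $2\gamma_1u(u^2+d^2)$ for an absolute constant $\gamma_1>0$.

Next, $x'-x=O(1/x)$, whence $\E\vpi(x')\ge\gamma_2\vpi(x)\ge\gamma_2x\Psi(x)$ for an absolute constant $\gamma_2>0$. For large $x$, \eqref{eq:f'} now gives $f'(a)\le-\gamma_1\gamma_2\,xu(u^2+d^2)\Psi(x)$. Integration in $a$ proves the case $u\le1$. For $u\ge1$, part (i) gives $f(a)\le f(1/x)$.
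\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stat}]
Put $\Delta_i:=\P(Y_i^0<0\le Y_i^1)$. Regard $A$ as a fixed subset of $\{0,1\}^n$, and replace $p_i$ by $p_i+t$ with $|t|$ small. The probability of $A$ becomes $\al+t\Delta_i$, and $A$ is the event that the new centered sum is at least $x-2a_it$. By the definition of $c$,
\[
\al+t\Delta_i\le c\,\Psi(x-2a_it),
\]
with equality at $t=0$. Hence $\Delta_i=2a_ic\,\vpi(x)=\al\eta_i$. Since $\al=\P(Y_i^0\ge0)+p_i\Delta_i$, this proves \eqref{eq:stat}.

Let $\mu:=\E(S\,|\,A)\ge x$. Then $\al\mu=\sum_i2a_ip_iq_i\Delta_i=(\al/R)\Var S$, so that $\Var S=R\mu$. The Cauchy--Schwarz inequality for the covariance of $S$ and the indicator of $A$ gives $(\al\mu)^2\le\al(1-\al)R\mu$. Thus $\al\le R/(R+x)$, that is,
\[
c\le\frac1{x\vpi(x)+\Psi(x)}.
\]
The right-hand side increases in $x>0$ and is less than $3.75$ at $x=1.48$. So $x>1.48$.

If $n=1$, then $A=\{B_1=1\}$, so that $x\le2q_1$ and, by \eqref{eq:stat}, $R=2p_1$. Then $x+R\le2<1.48+R(1.48)$, a contradiction. Hence $n\ge2$ and $0<a_i<1$ for all $i$.

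By the minimality of $n$,
\begin{equation}\label{eq:sections}
\P(Y_i^1\ge0)<c\,\Psi\Big(\frac{x-2a_iq_i}{b_i}\Big),\qquad
\P(Y_i^0\ge0)<c\,\Psi\Big(\frac{x+2a_ip_i}{b_i}\Big).
\end{equation}
Averaging with weights $p_i$ and $q_i$ gives $\Psi(x)<f(a_i)$, with $f$ as in Lemma~\ref{lem:step} for $p=p_i$. So $x<2.55$. Finally, \eqref{eq:range} follows from \eqref{eq:table}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:p}]
Drop the index $i$, and note that $1/b\ge1+a^2/2=1+\eta^2R^2/8$.

Suppose that $q<\frac7{16}$. Since $\rho\le1$ by \eqref{eq:stat}, the number $v:=q\eta=\rho q/p$ is less than $\frac79$. We have $\P(Y^1\ge0)=\al(1+v)$ and $x-2aq=x-vR>0$. So \eqref{eq:sections} and \eqref{eq:logconc} give
\[
\ln(1+v)\le v-(w-vR^2)\eta^2/8.
\]
As $\ln(1+v)\ge v-v^2/(2+v)$, we obtain
\[
8q^2\ge(2+v)(0.77-0.271v)\ge1.54.
\]
The last step holds at $v=0$ and at $v=\frac79$, and hence in between, by concavity. But $8(\frac7{16})^2<1.54$. This contradiction proves that $p\le\frac9{16}$.

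For the second claim we may assume $\rho<1$. The second inequality in \eqref{eq:sections} gives, in the same way, $\ln(1-\rho)\le-\rho-w\eta^2/8$. Since $-\ln(1-\rho)-\rho\le\rho^2/(2(1-\rho))$, we get $p^2=\rho^2/\eta^2\ge w(1-\rho)/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dich}]
Drop the index again. Condition on the other Bernoulli r.v.'s. The conditional mean of $F(Y)$ is at least $q+pF(\eta)$ on $\{Y^0\ge0\}$, and at least $p+qF(-\eta)$ on $\{Y^0<0\le Y^1\}$. By \eqref{eq:stat},
\begin{equation}\label{eq:H}
\Gamma\ge H(\eta,\rho):=\rho(1-\rho)k(\eta)+(\eta-\rho)F(-\eta).
\end{equation}
The event $\{B=0,\ Y^0<0\le Y^1\}$ alone gives
\begin{equation}\label{eq:below}
\E F(Y)\ii{Y<0}\ge\al(\eta-\rho)F(-\eta).
\end{equation}
By Lemma~\ref{lem:p}, $\eta\ge16\rho/9$. Put
\[
H_0(\rho):=H(16\rho/9,\rho)=\rho(1-\rho)k(16\rho/9)+\tfrac79\,\rho\,(1-16\rho/45)^5.
\]
The second term increases for $\rho<\frac{15}{32}$ and decreases for $\frac{15}{32}<\rho\le1$. In view of \eqref{eq:Gamma}, the first claim will follow if we show that $H(\eta,\rho)>0.23$ whenever $0.16\le\rho\le0.92$.

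{\em Case 1: $\rho\le0.3$.} By Lemma~\ref{lem:p}, $\eta=\rho/p<0.82<\frac56$. Both terms of $H$ increase in $\eta$ on $[\rho,\frac56]$, so each is at least the corresponding term of $H_0(\rho)$. If $\rho\ge0.16$, then $H(\eta,\rho)\ge H_0(\rho)\ge H_0(0.16)>0.24$. If $\rho<0.16$, then
\[
(\eta-\rho)F(-\eta)\ge\tfrac79\,\rho\,(1-2.56/45)^5\ge0.58\rho.
\]
Together with \eqref{eq:below}, this proves the second claim of the lemma.

{\em Case 2: $0.3\le\rho\le0.7$.} Here $H(\eta,\rho)\ge0.21\,k(0.5)>0.25$.

{\em Case 3: $0.7\le\rho\le0.92$.} As $H$ is concave in $\rho$, it is enough to consider $\rho=0.7$, which is covered by Case~2, and $\rho=\min(0.92,9\eta/16)$.

Since $k'\le0.4k$ on $[0,\infty)$, the logarithmic derivative of the first term of $H_0$ is at most $\frac1\rho-\frac1{1-\rho}+0.72$, which is negative for $\rho\ge0.7$. So $H_0$ decreases on $[0.7,0.92]$. It therefore remains to treat $\rho=0.92$ and $\eta\ge16\cdot0.92/9>1.63$.

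If $\eta\ge3$, then $H\ge0.0736\,k(3)>0.232$. Otherwise $\eta=2.5+s$ with $-0.87\le s\le0.5$, and
\begin{align*}
k(\eta)&\ge2.6375+0.97s+0.152s^2+0.0112s^3,\\
32F(-\eta)=(1-0.4s)^5&\ge1-2s+1.6s^2-0.64s^3.
\end{align*}
Hence
\[
H(\eta,0.92)\ge0.243495+0.003892s+s^2\big(0.0276872+0.01922432s-0.02s^2\big).
\]
The concave expression in parentheses exceeds $-0.005$ at both ends of the interval. So $H(\eta,0.92)>0.243-0.004-0.005>0.23$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:top}]
By Lemma~\ref{lem:dich}, $Y=T-D-z$, where
\[
T:=\sum_{j\in J}\eta_j(B_j-p_j),\qquad D:=\sum_{i\in I}\eta_i(1-B_i),\qquad z:=\frac xR-\sum_{i\in I}\eta_iq_i.
\]
The r.v.'s $T$ and $D$ are independent.

{\em Step 1: preliminary estimates.} Let $i\in I$. By Lemma~\ref{lem:p}, $\eta_i>1.6$ and
\[
\frac{q_i}{\eta_i^2}=\frac{q_ip_i^2}{\rho_i^2}\le\frac{\frac7{16}(\frac9{16})^2}{0.92^2}<0.164.
\]
So $D$ is either $0$ or greater than $1.6$. By \eqref{eq:stat} and \eqref{eq:range},
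\begin{equation}\label{eq:eps}
\vp:=\P(D>0\,|\,A)\le\sum_{i\in I}q_i(1-\rho_i)\le0.08\cdot0.164\cdot33<0.44.
\end{equation}
Let $\E'$ denote the conditional expectation given the event
\[
A':=A\cap\{D=0\}=\{D=0,\ T\ge z\},
\]
whose probability is $(1-\vp)\al$. Put $m:=\E'Y$. Since $g(y)\ge y$, \eqref{eq:Gamma} gives
\begin{equation}\label{eq:m}
m\le\Gamma/(1-\vp)<0.42.
\end{equation}

Suppose that $J$ is empty. Then $T=0$ and $m=-z$, so that $D\le m<0.42$ on $A$. Thus $D=0$ on $A$, which is the assertion of the lemma.

Assume from now on that $J$ is not empty, so that $\tau:=\Var T=\sum_{j\in J}\eta_j^2p_jq_j>0$. We shall contradict \eqref{eq:Gamma}. By \eqref{eq:stat}, $\E(T\,|\,A)=\tau$. This conditional mean is an average of the numbers $\E(T\,|\,T\ge z+y)$ over values $y\ge0$ of $D$, and each of them is at least $\E'T$. Hence
\begin{equation}\label{eq:z1}
z+m=\E'T\le\tau.
\end{equation}
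Also,
\begin{equation}\label{eq:z2}
z=\tau-\E(Y\,|\,A)-\E(D\,|\,A)\le\tau-(1-\vp)m-1.6\vp.
\end{equation}

{\em Step 2: $m<\tau$.} Suppose that $m\ge\tau$. Then $z\le0$ by \eqref{eq:z1}, and so $I$ is not empty. On $\{D=0\}$ one has $\sum_{i\in I}a_i\xi_i=x-zR\ge x$. Moreover, $\sigma^2:=\sum_{i\in I}a_i^2\le1-\tau R^2$. By the definition of $c$,
\[
(1-\vp)\al\le\P(D=0)\le c\,\Psi\Big(\frac{x-zR}\sigma\Big)\le c\,\Psi\big(x-zR+x\tau R^2/2\big).
\]
Now \eqref{eq:logconc}, \eqref{eq:range} and \eqref{eq:z2} give
\[
\ln(1-\vp)\le z-w\tau/2\le(\vp-0.385)\tau-1.6\vp.
\]
Here $\vp-0.385<0.15\vp$ by \eqref{eq:eps}, and $0<\tau\le m<0.42$. So $\ln(1-\vp)<-1.5\vp$, which is false for $0\le\vp\le0.44$.

{\em Step 3: two covariance inequalities.} Put
\[
\rho:=\max_{j\in J}\rho_j<0.16\quad\text{and}\quad\beta:=1-\frac\rho{1-\vp}>0.7.
\]
For any function $\phi$, conditioning on all the Bernoulli r.v.'s but one gives
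\begin{equation}\label{eq:cov}
\E\,T\phi(Y)\ii{D=0}=\sum_{j\in J}\eta_jp_jq_j\,\E\big(\phi(Y_j^1)-\phi(Y_j^0)\big)\ii{D=0}.
\end{equation}
For $\phi(y)=y_+$, the difference on the right is at least $\eta_j\ii{Y_j^0\ge0}$. By \eqref{eq:stat},
\[
\P(Y_j^0\ge0,\ D=0)\ge\P(A')-\rho_j\al\ge\beta\,\P(A').
\]
For $\phi(y)=y_+^2$, the difference is at most
\[
\eta_j\big((Y_j^1)_++(Y_j^0)_+\big)\le2.5\,\eta_j\big(p_j(Y_j^1)_++q_j(Y_j^0)_+\big),
\]
because $p_j,q_j\ge0.4$ for $j\in J$, by Lemma~\ref{lem:p}. So \eqref{eq:cov} yields
\begin{equation}\label{eq:two}
\E'TY\ge\tau\beta\quad\text{and}\quad\E'TY^2\le2.5\,\tau m.
\end{equation}
In particular, $m>0$.

{\em Step 4: the overshoot is too large.} On $A'$ we have $T=Y+z$ and $Y\ge0$. By \eqref{eq:two} and \eqref{eq:z1}, and since $\tau>m$ and $\beta>m$,
\[
\E'Y^2=\E'TY-zm\ge\tau(\beta-m)+m^2\ge\beta m.
\]
On the other hand, by the Cauchy--Schwarz inequality,
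\[
m\,\E'TY^2-\E'TY\;\E'Y^2=\E'Y\;\E'Y^3-(\E'Y^2)^2\ge0.
\]
With \eqref{eq:two}, this gives $\beta\,\E'Y^2\le2.5m^2$. Hence $m\ge0.4\beta^2$.

The function $k$ is convex and increasing on $[0,\infty)$. Jensen's inequality for the law with density $Y/m$ therefore gives
\[
\E'g(Y)\ge m\,k(\E'Y^2/m)\ge0.4\beta^2k(\beta)=0.4\,\beta g(\beta).
\]
The convex function $\beta g(\beta)$ lies above its tangent at $\frac34$, whence $\beta g(\beta)\ge1.33-2.33(1-\beta)$. Using also the second claim of Lemma~\ref{lem:dich}, we conclude that
\begin{align*}
\Gamma&\ge(1-\vp)\,\E'g(Y)+0.58\rho\\
&\ge0.4\,(1.33\cdot0.56-2.33\rho)+0.58\rho=0.29792-0.352\rho>0.24.
\end{align*}
This contradicts \eqref{eq:Gamma}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cube}]
Here $\al=\prod_ip_i$ and $x\le2\sum_ia_iq_i\le\hat x:=2(\sum_iq_i^2)^{1/2}$. The weights $2q_i/\hat x$ and the threshold $\hat x$ define the same event $A$. So maximality forces $x=\hat x$, and then $a_i=2q_i/x$. Also, $\rho_i=1$ by \eqref{eq:stat}, that is, $2a_ip_i=R$. Hence $4p_iq_i=w$ for all $i$.

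By \eqref{eq:range}, the larger root of the equation $4p(1-p)=w$ exceeds $0.666>\frac9{16}$. So all the $p_i$'s equal $p:=(1-\sqrt{1-w})/2$, and $x=2\sqrt n\,q$ with $q:=1-p>0.666$. As $x<2.55$, we have $n\le3$.

If $n=2$, then $c=p^2/\Psi(\sqrt8\,q)\le c_*$.

Let $n=3$. If $x\ge2.35$, then $q>0.6783$ and $w=4pq<0.873$, whereas $w>0.874$ by \eqref{eq:table}. So $x<2.35$. Then $w<0.8748$ and $p<0.324$, whence $c<0.324^3/\Psi(2.35)<3.63<c_*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tilt}]
Identity \eqref{eq:tilt} holds with $\Lambda:=x^2/2-\ln\E e^{xS}$. The function $u\mapsto\ln\E e^{u\xi_i}$ vanishes at $0$ together with its first derivative, and its second derivative is $1-\tanh^2(u-t_i)$. So
\[
\Lambda=\sum_i\int_0^{u_i}(u_i-s)\tanh^2(s-t_i)\dd s.
\]
Here $\tanh^2(s-t_i)=(1+O(\theta^2))(s-t_i)^2$, and \eqref{eq:Lambda} follows.

Under $\tilde\P$ the r.v.'s $\xi_i-d_i$ are independent and take the values $\pm1$, with means $\mu_i:=\tanh(u_i-t_i)=O(\theta)$. Since $x=\sum_ia_iu_i$,
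\[
\tilde\E V=-\sum_ia_i\int_0^{u_i}\tanh^2(s-t_i)\dd s=O(x\theta^2).
\]
The variance of $V$ under $\tilde\P$ is $1-O(\theta^2)$, and the third cumulant of each $\xi_i$ is $O(\theta)$. Put $\psi(s):=\tilde\E e^{\mathrm isV}$ and $a:=\max_ia_i\le\theta$. Taylor's formula gives
\begin{equation}\label{eq:logpsi}
\ln\psi(s)=-s^2/2+O\big(x\theta^2(1+s^4)\big)\quad\text{if }a|s|\le\tfrac12.
\end{equation}

Next, for large $x$,
\[
|\psi(s)|^2=\prod_i\big(1-(1-\mu_i^2)\sin^2a_is\big)\le\exp\Big(-\frac12\sum_i\sin^2a_is\Big).
\]
Let $|s|\le(1-\vp)\pi/L$. By Markov's inequality, the sum of the $a_i^2$ over the indices with $a_i|s|>(1-\vp/2)\pi$ is at most $(1-\vp)^2/(1-\vp/2)^2<1$. For the other indices, $\sin^2a_is$ is at least $a_i^2s^2$ times a positive constant depending only on $\vp$. Hence $|\psi(s)|\le e^{-\gamma_\vp s^2}$ for some $\gamma_\vp\in(0,\frac12]$.

It follows that the integrand in \eqref{eq:cf} is $O\big(x\theta^2(1+s^4)e^{-\gamma_\vp s^2}\big)$. Indeed, if $a|s|\le\frac12$, use \eqref{eq:logpsi} and the inequality $|e^\zeta-e^{\zeta'}|\le|\zeta-\zeta'|\max(|e^\zeta|,|e^{\zeta'}|)$. Otherwise use $1\le4\theta^2s^2$.
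\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Fix $\vp\in(0,1)$ with $\kappa/(1-\vp)^2<C'$, and put $h:=2L/(1-\vp)$. Then $xh=O(\theta)=o(1)$. By (C), the function $M(v):=M_{xh}(v/h)$ majorizes $e^{-xv}\ii{v\ge0}$, and
\[
\int_\R M=\frac h{1-e^{-xh}}=\frac1x+(1+o(1))\frac h2.
\]
Its Fourier transform is bounded by $\int M=O(1/x)$ and vanishes for $|s|\ge2\pi/h=(1-\vp)\pi/L$. By Fourier inversion and \eqref{eq:cf}, $\tilde\E M(V)=\E M(Z)+O(\theta^2)$.

Since $\vpi\le\vpi(0)$ and $\E e^{-xZ}\ii{Z\ge0}=\vpi(0)R(x)$,
\[
\E M(Z)\le\vpi(0)R(x)+\vpi(0)\Big(\int_\R M-\frac1x\Big).
\]
By \eqref{eq:Lambda}, $\Lambda\ge(1+o(1))x^4L^2/(4\kappa)$; in the symmetric case this uses $t_i=0$. As $R(x)\sim1/x$, \eqref{eq:tilt} yields
\[
\frac{\P(S\ge x)}{\Psi(x)}\le\exp\Big((1+o(1))\frac{xL}{1-\vp}-(1+o(1))\frac{x^4L^2}{4\kappa}+O(x\theta^2)\Big).
\]
Whatever $L$ is, the first two terms in the exponent add up to at most $(\kappa+o(1))/((1-\vp)^2x^2)$. Since $x\theta^2\to0$, the lemma follows.
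\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Take equal weights $a_i=a=n^{-1/2}\sim2\kappa/x^3$ and equal parameters $p_i=p$, and put $u:=ax$. Then $V$ lives on a lattice of span $h:=2a$. We arrange that the least nonnegative point $v_0$ of this lattice is $o(a)$. This means that $np+x\sqrt n/2$ is an integer or falls short of one by $o(1)$.

If $\kappa=9$, choose $p$ within $1/n$ of $(1-\tanh(u/3))/2$ so that $v_0=0$. Then $t_i=u/3+o(u)$. If $\kappa=3$, take $p=\frac12$ and $n$ even. Passing from $n$ to $n+2$ increases $x\sqrt n/2$ by $(3+o(1))/x^2$. So a suitable $n$ can be found within $O(x^2)$ of $x^6/36$.

In both cases \eqref{eq:small} holds with $\theta=O(x^{-2})$, and \eqref{eq:Lambda} gives $\Lambda\sim x^4a^2/(4\kappa)\sim\kappa/x^2$. Here $L=a$. By the inversion formula for lattice laws and \eqref{eq:cf} with $\vp=\frac12$,
\[
\tilde\P(V=v)=h\big(\vpi(v)+O(x^{-3})\big)
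\]
uniformly over the lattice points $v$. The function $\chi(v):=e^{-xv}\vpi(v)$ is convex on $[0,\infty)$ for $x\ge1$, so the trapezoidal rule overestimates its integral. Therefore
\begin{align*}
\tilde\E e^{-xV}\ii{V\ge0}&=h\sum_{j\ge0}\chi(v_0+jh)+O(x^{-4})\\
&\ge\int_{v_0}^\infty\chi(v)\dd v+\frac h2\,\chi(v_0)+O(x^{-4})=\vpi(0)\big(R(x)+a+o(a)\big).
\end{align*}
Since $a/R(x)\sim2\kappa/x^2$ and $\Lambda\sim\kappa/x^2$, the lemma follows from \eqref{eq:tilt}.
\end{proof}

\end{document}
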